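\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ovl}{\overline}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Strong similarity and nuclearity: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that a $C^*$-algebra is nuclear
exactly when each of its completely bounded homomorphisms can be turned into
a $*$-homomorphism by a similarity from the von Neumann algebra that its range
generates. The versions for commuting pairs and for derivations are included.
The original proof passes through a criterion for injectivity and the
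Connes--Choi--Effros theorem. We use neither, and check directly that the
minimal and maximal tensor norms agree. Apart from Hahn--Banach and basic
$C^*$-algebra theory, the hard implication needs only Tomita's theorem.
\end{abstract}

\section*{Introduction}

The averaging by which Day and Dixmier unitarized the uniformly bounded
representations of an amenable group produces a similarity inside the von
Neumann algebra generated by the representation. Pisier \cite{P1} calls a
representation with such a similarity \emph{strongly unitarizable}. He proved
that this property characterizes amenability, and that its $C^*$-algebraic
analogue characterizes nuclearity. Our purpose is to simplify the proof of his
theorem. We write $W^*(X)$ for the von Neumann algebra generated by $X$ and
$1$, and c.b.\ for completely bounded.

\begin{thm}[Pisier]\label{main}
For a $C^*$-algebra $A$, the following conditions are equivalent.
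\begin{itemize}
\item[(i)] $A$ is nuclear: the minimal and maximal norms agree on $A\otimes B$
for every $C^*$-algebra $B$.
\item[(ii)] Every c.b.\ homomorphism $u\colon A\to B(H)$ admits an invertible
$\xi\in W^*(u(A))$ such that $\xi u(\cdot)\xi^{-1}$ is a $*$-homomorphism.
\item[(iii)] Whenever $B$ is a $C^*$-algebra and $u\colon A\to B(H)$,
$v\colon B\to B(H)$ are c.b.\ homomorphisms whose ranges commute, a single
invertible $\xi$ makes $\xi u(\cdot)\xi^{-1}$ and $\xi v(\cdot)\xi^{-1}$
$*$-homomorphisms.
\item[(iv)] Condition {\rm(iii)} holds whenever $v$ is a $*$-homomorphism.
\item[(v)] If $\pi\colon A\to B(H)$ is a $*$-homomorphism and
$\delta\colon A\to B(H)$ is a c.b.\ $\pi$-derivation, then
$\delta=[\pi(\cdot),T]$ for some $T\in W^*(\pi(A)\cup\delta(A))$.
\end{itemize}
\end{thm}

\begin{cor}[Pisier]\label{group}
A discrete group $G$ is amenable if and only if all its unitarizable
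representations are strongly unitarizable.
\end{cor}

\begin{proof}
By (A) below, the unitarizable representations of $G$ are the restrictions of
the unital c.b.\ homomorphisms on $C^*(G)$. Restricting does not change the
von Neumann algebra generated. So the condition is (ii) for $C^*(G)$, and this
algebra is nuclear exactly when $G$ is amenable \cite{L}.
\end{proof}

The recent preprint \cite{O} answers Dixmier's question by showing that
unitarizable discrete groups are amenable. The hypothesis of
Corollary~\ref{group} is a different one, and we make no use of \cite{O}.

The difficulty in Theorem~\ref{main} is to prove nuclearity. In \cite{P1} this
is reduced to two substantial theorems. One is a criterion for injectivity in
terms of row plus column decompositions (\cite[Th.~2.9]{P2}, see also
\cite{CS}). Its proof, modelled on \cite{H2}, treats finite algebras first,
then semifinite ones, and reaches type III through Takesaki duality. The other
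is the theorem of Connes and Choi--Effros \cite{Co,CE1} that injectivity of
$A^{**}$ implies nuclearity of $A$.

The proof below needs neither theorem, and makes no distinction between types.
The point is to put a scalar weight into Pisier's derivation. Condition (v)
then yields row plus column decompositions \emph{at every scale}. Summing over
the dyadic scales bounds the standard representation on the tensors
$\sum x_i\otimes\bar x_i$, and this bound forces the minimal and maximal norms
to agree.

Several ingredients come from earlier work. The implications
(iv)$\Rightarrow$(ii)$\Rightarrow$(v) are as in \cite{P1}, where the
$2\times2$ matrix argument is credited to Paulsen, and (i)$\Rightarrow$(iii) is
the $\delta$-norm argument of \cite{P1} written out. Lemma~\ref{split} is a
weak form of the identity $OH=(R,C)_{1/2}$ of \cite{P2}. Lemma~\ref{fock} is
the free group construction of \cite{P1}, with the generators replaced by
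Shlyakhtenko's generalized circular elements \cite{S}; an unweighted Fock space
example appears in \cite{P5}. Lemma~\ref{scales} combines a telescoping sum
familiar from real interpolation with the power trick of \cite{H2,P3}.
Lemma~\ref{rigid} is a case of Haagerup's argument with self-polar forms (see
\cite{P4} and the appendix of \cite{BMO}), based on the maximality property of
these forms \cite{W}. All these steps are proved in full here. Our
contribution is the weighted route that joins them.

\section*{Notation and Background}

Adjoining a new unit to $A$ does not affect nuclearity. Homomorphisms and
derivations extend to the larger algebra by $u(1)=1$ and $\delta(1)=0$, remain
c.b., and generate the same von Neumann algebras. We therefore assume that all
$C^*$-algebras and homomorphisms are unital. The symbol $\otimes$ between
algebras denotes the algebraic tensor product.

We quote three textbook results. The first two serve only for the easy
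implication (i)$\Rightarrow$(iii).
\begin{itemize}
\item[(A)] (Haagerup \cite{H1}.) A c.b.\ homomorphism from a $C^*$-algebra into
$B(H)$ is similar to a $*$-homomorphism.
\item[(B)] (Choi--Effros \cite{CE2}, Kirchberg \cite{K}.) If $A$ is nuclear,
then $\id_A$ is a pointwise norm limit of maps $\psi\varphi$, where
$\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ are completely positive
contractions.
\item[(C)] (Tomita, see \cite[Ch.~VI]{T}.) Let $\eta$ be a cyclic and separating
unit vector for a von Neumann algebra $M\subset B(K)$. There is an antiunitary
involution $J$ with $J\eta=\eta$ and $JMJ=M'$, for which
\[ s(x,y)=\langle xJyJ\eta,\eta\rangle \]
is an inner product on $M$. (It equals
$\langle\Delta^{1/4}x\eta,\Delta^{1/4}y\eta\rangle$.)
\end{itemize}
In the setting of (C), the map $\bar y\mapsto JyJ$ identifies the conjugate
algebra $\ovl M$ with $M'$. We let $\mu\colon M\otimes\ovl M\to B(K)$ be the
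$*$-homomorphism $\mu(x\otimes\bar y)=xJyJ$, and $\cP$ the convex cone of
finite sums $\sum x_i\otimes\bar x_i$.

For a tuple $x=(x_1,\dots,x_n)$ in a von Neumann algebra $N\subset B(H)$, put
\[
\|x\|_R=\Big\|\sum x_ix_i^*\Big\|^{1/2},\quad
\|x\|_C=\Big\|\sum x_i^*x_i\Big\|^{1/2},\quad
\|x\|_{OH}=\Big\|\sum x_i\otimes\bar x_i\Big\|_{\min}^{1/2}.
\]
These norms do not depend on the faithful representation of $N$. We say that
$x$ \emph{splits in $N$ with bounds $(\alpha,\beta)$} if
\[
x=y+z\quad\text{with}\quad y,z\in N^n,\quad \|y\|_R\le\alpha,\quad \|z\|_C\le\beta .
\]
Viewing $H\otimes\ovl H$ as the Hilbert--Schmidt operators,
$\sum x_i\otimes\bar x_i$ acts by $h\mapsto\sum x_ihx_i^*$. Hence
\begin{equation}\label{hs}
\Big|\sum\tr(h_1x_ih_2x_i^*)\Big|\le\|x\|_{OH}^2\,\|h_1\|_2\|h_2\|_2 .
\end{equation}
Taking rank one projections for $h_1,h_2$ gives $\|x_i\|\le\|x\|_{OH}$ for each $i$.

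\section*{Proof of the main result}

Four lemmas prepare the implication (v)$\Rightarrow$(i). The first provides
splittings in $B(H)$, and the second moves them into a commutant.

\begin{lem}\label{split}
If $x\in B(H)^n$ and $\|x\|_{OH}\le1$, then $x$ splits in $B(H)$ with bounds
$(r,1/r)$ for every $r>0$.
\end{lem}

\begin{proof}
The tuples that split with these bounds form a convex set, compact in the weak
operator topology. By Hahn--Banach it suffices, given a functional
$f(w)=\sum\tr(g_i^*w_i)$ with $g_i$ of finite rank, to find an element of this
set at which $f$ is at least $|f(x)|$. Put
\[
p=\Big(\sum g_ig_i^*\Big)^{1/2},\qquad q=\Big(\sum g_i^*g_i\Big)^{1/2},\qquad
\tau=(\tr p\,\tr q)^{1/2}.
\]
Negative powers of $p$ and $q$ are taken on their supports. The tuples
$y_i=rp^{-1}g_i$ and $z_i=r^{-1}g_iq^{-1}$ satisfy $\|y\|_R\le r$,
$\|z\|_C\le1/r$ and
\[ f(y+z)=r\tr p+r^{-1}\tr q\ge\tau . \]
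On the other hand, \eqref{hs} and Cauchy--Schwarz give, respectively,
\begin{align*}
\sum\|p^{1/4}x_iq^{1/4}\|_2^2&=\sum\tr(p^{1/2}x_iq^{1/2}x_i^*)\le\tau,\\
\sum\|p^{-1/4}g_iq^{-1/4}\|_2^2&=\sum\langle p^{-1/2}g_i,\,g_iq^{-1/2}\rangle\le\tau .
\end{align*}
Since $f(x)=\sum\langle p^{1/4}x_iq^{1/4},\,p^{-1/4}g_iq^{-1/4}\rangle$, we get
$|f(x)|\le\tau$.
\end{proof}

\begin{lem}\label{fock}
Assume {\rm(v)}. Let $\pi\colon A\to B(H)$ be a $*$-homomorphism and
$M=\pi(A)'$. There is a constant $\kappa$ such that, for all $n$ and $r>0$,
every $x\in M^n$ that splits in $B(H)$ with bounds $(r,1/r)$ splits in $M$ with
bounds $(\kappa r,\kappa/r)$.
\end{lem}

\begin{proof}
Let $x=y+z$ be such a splitting in $B(H)$. Let $F$ be the Hilbert space whose
orthonormal basis is the set of words in letters $e_1,\dots,e_n,f_1,\dots,f_n$,
including the empty word $\Omega$. Let $\ell(e)$ and $\rho(e)$ be the isometries
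that attach the letter $e$ on the left and on the right. Then
$[\ell(e),\rho(e')]=0$, while $[\ell(e)^*,\rho(e')]$ is the projection onto
$\mathbb C\Omega$ if $e=e'$ and is $0$ otherwise. It follows that the operators
\[
c_i=r\ell(e_i)+r^{-1}\ell(f_i)^*,\qquad d_j=r\rho(f_j)+r^{-1}\rho(e_j)^*
\]
satisfy $[c_i,d_j]=[c_i^*,d_j]=0$. Thus each $1\otimes d_j$ commutes with the von
Neumann algebra $Q=B(H)\ovl\otimes W^*(c_1,\dots,c_n)$. Define
\[
\theta=r\sum z_i\otimes\ell(e_i)-r^{-1}\sum y_i\otimes\ell(f_i)^*
=\sum z_i\otimes c_i-r^{-1}\sum x_i\otimes\ell(f_i)^*.
\]
The first expression gives $\|\theta\|\le r\|z\|_C+r^{-1}\|y\|_R\le2$. The second
shows that $[\pi(a)\otimes1,\theta]\in Q$ for $a\in A$, because $x_i\in\pi(A)'$.

Take the direct sum of these objects over all choices of $(n,r,y,z)$. The
derivation implemented by $\bigoplus\theta$ is c.b. Both it and the
representation $\bigoplus(\pi\otimes1)$ take values in the von Neumann algebra
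$\bigoplus Q$, so by (v) it is implemented by an element $\bigoplus T$ of that
algebra. In each summand we thus have
\[
\theta=S+T,\qquad S\in(\pi(A)\otimes1)',\qquad T\in Q,\qquad\|S\|\le\kappa,
\]
with $\kappa$ independent of the summand.

Write operators $X$ on $H\otimes F$ as matrices over $B(H)$ indexed by words. Then
\[
[1\otimes d_i,X]_{\Omega,\Omega}=-rX_{\Omega,f_i}+r^{-1}X_{e_i,\Omega}.
\]
This equals $y_i+z_i=x_i$ for $X=\theta$, and $0$ for $X=T$. Therefore
\[ x_i=-rS_{\Omega,f_i}+r^{-1}S_{e_i,\Omega}. \]
The entries of $S$ lie in $M$. The tuple $(S_{\Omega,f_i})_i$ is part of a row of
$S$, and $(S_{e_i,\Omega})_i$ is part of a column. So this is the required splitting.
\end{proof}

In the next two lemmas, $M$, $\eta$, $J$ and $s$ are as in (C).

\begin{lem}\label{scales}
Suppose that, for some $\kappa\ge1$, every tuple $x$ in $M$ with $\|x\|_{OH}\le1$
splits in $M$ with bounds $(\kappa2^k,\kappa2^{-k})$ for all $k\in\mathbb Z$. Then
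$\|\mu(t)\|\le\|t\|_{\min}$ for all $t\in\cP$.
\end{lem}

\begin{proof}
For $w,y\in M^n$ put $w\cdot y=\sum w_iJy_iJ$. The two factors in each term
commute, so $\|w\cdot y\|$ is at most $\|w\|_R\|y\|_C$ and also at most
$\|w\|_C\|y\|_R$.

Let $t=\sum_1^nx_i\otimes\bar x_i$ have minimal norm $1$, and let $n\le4^m$ with
$m\ge1$. For $|k|\le m$ choose splittings $x=y^k+z^k$ in $M$ with bounds
$(\kappa2^k,\kappa2^{-k})$. Since $\|x\|_R,\|x\|_C\le\sqrt n\le2^m$, we may take
$y^{-m}=0$ and $y^m=x$. The tuples
\[ w^k=y^{k+1}-y^k=z^k-z^{k+1}\qquad(-m\le k<m) \]
add up to $x$, and satisfy $\|w^k\|_R\le3\kappa2^k$ and
$\|w^k\|_C\le2\kappa2^{-k}$. Hence
\[
\|\mu(t)\|=\|x\cdot x\|\le\sum_{k=-m}^{m-1}
\big(\|w^k\cdot z^k\|+\|w^k\cdot y^k\|\big)\le10\kappa^2m .
\]
For $j\ge1$ the element $(t^*t)^j$ lies in $\cP$, has minimal norm $1$, and has
$n^{2j}\le4^{2jm}$ terms. Applying the estimate to it gives
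$\|\mu(t)\|^{2j}\le20\kappa^2jm$. Letting $j\to\infty$, we obtain $\|\mu(t)\|\le1$.
\end{proof}

\begin{lem}\label{rigid}
If $\|\mu(t)\|\le\|t\|_{\min}$ for all $t\in\cP$, then the functional
$\omega_0(t)=\langle\mu(t)\eta,\eta\rangle$ is contractive for the minimal norm on
all of $M\otimes\ovl M$.
\end{lem}

\begin{proof}
As $\omega_0(x\otimes\bar y)=s(x,y)$, we have $\omega_0>0$ on $\cP\setminus\{0\}$.
The convex set $\{t\in\cP:\omega_0(t)=1\}$ misses the open unit ball of
$M\otimes_{\min}\ovl M$. By Hahn--Banach there is a functional $\omega$ with
$\|\omega\|\le1$ and $\operatorname{Re}\omega\ge\omega_0$ on $\cP$. We shall
show that, after symmetrization, $\omega=\omega_0$.

The conjugate linear flip $\gamma(x\otimes\bar y)=y\otimes\bar x$ is isometric and
fixes $\cP$ pointwise. Replacing $\omega$ by
$(\omega+\ovl{\omega\circ\gamma})/2$, we may assume that the form
$s'(x,y)=\omega(x\otimes\bar y)$ is Hermitian. Then $s'-s$ is positive
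semidefinite. Since $1=s(1,1)\le s'(1,1)\le\|\omega\|\le1$, the functional $\omega$
is a state and $s'-s$ vanishes at $(1,1)$. By Cauchy--Schwarz,
$s'(1,y)=s(1,y)$ for all $y$.

For $0\le x\le1$ in $M$, the functional $JyJ\mapsto s'(x,y)$ on $M'$ is therefore
positive and dominated by the vector state of $\eta$. By the elementary
Radon--Nikodym lemma for cyclic representations, it has the form
$JyJ\mapsto\langle\Lambda(x)JyJ\eta,\eta\rangle$ with $\Lambda(x)\in M$ and
$0\le\Lambda(x)\le1$. Such $x$ span $M$, so we obtain a linear map
$\Lambda\colon M\to M$ with $s'(x,y)=s(\Lambda x,y)$.

The map $D=\Lambda-\id$ is symmetric and positive for the inner product $s$, and
hence so are its powers. For $0\le x\le1$ and every $k\ge1$ we have
$0\le\Lambda^kx\le1$, so that
\[
1\ge s(\Lambda^kx,x)=\sum_{j=0}^k\binom kj s(D^jx,x)\ge k\,s(Dx,x).
\]
Thus $s'-s$ vanishes at $(x,x)$, and by Cauchy--Schwarz at $(x,y)$ for all $y$. It
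follows that $s'=s$, that is, $\omega=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(iii). Write $(u\cdot v)(a\otimes b)=u(a)v(b)$, and let
$\varphi,\psi$ be as in (B). The matrix $[\psi(e_{ij})]\in M_n(A)$ is positive, so
$\psi(e_{ij})=\sum_ka_{ki}^*a_{kj}$ for some $a_{ki}\in A$, and
$\sum_{k,i}a_{ki}^*a_{ki}=\psi(1)\le1$. As the ranges of $u$ and $v$ commute,
\[
(u\psi\cdot v)\Big(\sum_{i,j}e_{ij}\otimes b_{ij}\Big)
=\sum_{k,i,j}u(a_{ki}^*)\,v(b_{ij})\,u(a_{kj}).
\]
The right side is the matrix $I_n\otimes[v(b_{ij})]$ multiplied by a fixed row and
a fixed column, each of norm at most $\|u\|_{cb}$. So $u\psi\varphi\cdot v$ has
c.b.\ norm at most $\|u\|_{cb}^2\|v\|_{cb}$ on $A\otimes_{\min}B$. In the limit the
same holds for the homomorphism $u\cdot v$, and (A) provides $\xi$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(ii). Let $N=W^*(u(A))$, and apply (iv) to the inclusion $v$ of
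$B=N'$. Since $\xi v(\cdot)\xi^{-1}$ preserves adjoints, $\xi^*\xi$ commutes with
$N'$, so $|\xi|\in N$. As $\xi$ and $|\xi|$ differ by a unitary on the left,
$|\xi|u(\cdot)|\xi|^{-1}$ is a $*$-homomorphism.

(ii)$\Rightarrow$(v). Let $N=W^*(\pi(A)\cup\delta(A))$, and apply (ii) to the c.b.\
homomorphism
\[ u(a)=\begin{pmatrix}\pi(a)&\delta(a)\\0&\pi(a)\end{pmatrix}\in M_2(N). \]
Then $h=\xi^*\xi\in M_2(N)$ is positive and invertible, and $hu(a)=u(a^*)^*h$. The
first row of this identity reads
\[ h_{11}\pi(a)=\pi(a)h_{11},\qquad h_{11}\delta(a)=[\pi(a),h_{12}]. \]
So $T=h_{11}^{-1}h_{12}\in N$ implements $\delta$.

(v)$\Rightarrow$(i). Let $f$ be a state on $A\otimes_{\max}B$. Write
$f(a\otimes b)=\langle\pi_0(a)\sigma_0(b)\eta,\eta\rangle$, with commuting
representations $\pi_0,\sigma_0$ and a unit vector $\eta$. Let $\pi$ be the
restriction of $\pi_0$ to $H=\ovl{\pi_0(A)\eta}$, and put $M=\pi(A)'$. Compressing
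$\sigma_0$ to $H$ gives a unital completely positive map $\Phi\colon B\to M$.

The vector $\eta$ separates $M$, so $M$ acts faithfully on $K=\ovl{M\eta}$ with
$\eta$ cyclic and separating. Compressing $\pi$ to $K$ gives a unital completely
positive map $\Psi$ from $A$ into the commutant of $M$ on $K$, which is
$JMJ\cong\ovl M$. By construction,
\[ f(a\otimes b)=\omega_0\big(\Phi(b)\otimes\Psi(a)\big). \]
By Lemmas~\ref{split} and~\ref{fock}, $M$ satisfies the hypothesis of
Lemma~\ref{scales}. By Lemma~\ref{rigid}, $\omega_0$ is then contractive for the
minimal norm. So is $\Phi\otimes\Psi$, and hence so is $f$. For $t\in A\otimes B$
we conclude that
\[ \|t\|_{\max}^2=\sup_ff(t^*t)\le\|t\|_{\min}^2 . \qedhere\]
\end{proof}

The remaining remarks are not needed for Theorem~\ref{main}.

\begin{rem}
Bounded homomorphisms on nuclear $C^*$-algebras are c.b.\ \cite{Bu,Ch}, so one may
replace ``c.b.'' by ``bounded'' in (ii). Also, (ii) obviously passes to quotients.
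The proof above thus shows that nuclearity does too, without any use of
\cite{Co}; compare the closing remark of \cite{P1}.
\end{rem}

\begin{rem}
A refinement in \cite{P1} tests $A$ against one fixed ``liberal'' algebra $B$, such
as $B(\ell_2)$. The derivation used there gives the case $r=1$ of
Lemma~\ref{fock}, for every $\pi$. That case implies all the cases $r=2^k$, so
Lemmas~\ref{split}, \ref{scales} and~\ref{rigid} replace the two injectivity
theorems in this refinement as well.

Indeed, by taking adjoints we may assume $k\ge0$. Put $m=r^4$. If $x\in M^n$ splits
in $B(H)$ with bounds $(r,1/r)$, then $(x_i\otimes e_{j1})_{i\le n,\,j\le m}$ splits
in $B(H\otimes\ell_2)$ with bounds $(r,r)$. By homogeneity and the case $r=1$ for
$\pi\otimes1$, it splits as $(Y^{ij})+(Z^{ij})$ in $M\ovl\otimes B(\ell_2)$ with
bounds $(\kappa r,\kappa r)$. Put $y_i=m^{-1}\sum_j(Y^{ij})_{j1}$ and
$z_i=m^{-1}\sum_j(Z^{ij})_{j1}$. Then $x=y+z$, and the operator convexity of
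$w\mapsto ww^*$ and $w\mapsto w^*w$ gives $\|y\|_R\le\kappa r$ and
$\|z\|_C\le\kappa r/\sqrt m=\kappa/r$.
\end{rem}

\end{document}
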